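\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,mathtools,xcolor,ytableau}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lin}{\mathcal{L}}
\newcommand{\SYT}{\mathcal{SYT}}
\newcommand{\RPP}{\mathcal{RPP}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}
\DeclareMathOperator{\comaj}{comaj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ddeg}{ddeg}
\DeclareMathOperator{\arm}{arm}
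\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\hk}{hk}
\DeclareMathOperator{\wt}{wt}

\title[Set-valued tableaux and plane partitions of minuscule shape]{On the $q$-enumeration of set-valued tableaux and plane partitions of minuscule shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set-valued tableau may have several numbers in a box. Hopkins, Lazar, and Linusson $q$-counted the set-valued tableaux and plane partitions with exactly one extra entry, for rectangles and the other minuscule posets. We allow any number $k$ of extra entries. The generating function is the one for ordinary fillings times a sum of explicit products indexed by the partitions of $k$, and one formula covers all minuscule posets. The proof uses a $q$-deformation of toggling that works for every $d$-complete poset. We also answer a question of those authors: the toggleability identity behind the case $k=1$ holds exactly for the disjoint unions of minuscule posets.
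\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\lambda$ be a partition of $n$. A \dfn{standard set-valued tableau} of shape $\lambda$ with $k$ extra entries distributes $1,\ldots,n+k$ among the boxes of $\lambda$, leaving no box empty, so that all entries of a box are smaller than all entries of the boxes to its right and below it. We write $\SYT^{+k}(\lambda)$ for the set of these. For $k=0$ they are the standard Young tableaux, which are counted by the hook length formula. For $k=1$ they are called \dfn{barely set-valued}.

Set-valued tableaux come from Buch's work on $K$-theory~\cite{Buch}. The rectangle $a\times b$ has received special attention because $\#\SYT^{+k}(a\times b)$ is, up to sign, the Euler characteristic of a $k$-dimensional Brill--Noether variety~\cite{ACT,CP1}. Chan et al.~\cite{CLPT} proved a product formula for $k=1$, and other shapes with $k=1$ were treated in~\cite{RTY,KSY}. For general $k$, Anderson, Chen, and Tarasca~\cite{ACT} expressed this number through determinants and as a sum over partitions. See also~\cite{CP2}, and~\cite{FNS} for semistandard tableaux.

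Hopkins, Lazar, and Linusson~\cite{HLL} found $q$-analogs of the formula for $k=1$, for both tableaux and plane partitions, and extended them to all minuscule posets. Lazar and Linusson~\cite{LL} later introduced a comajor index for every $k$ and interpreted its generating function as an expectation. We know of no earlier evaluation of such $q$-counts for general $k$. The purpose of this paper is to give one.

\subsection{Rectangles}
We write $[j]_q=(1-q^j)/(1-q)$ and $[n]_q!=[1]_q\cdots[n]_q$. For a partition $\mu$, let $\mu'$ be its conjugate, $\ell(\mu)$ its length, and $N(\mu)=\sum_i(i-1)\mu_i$. A box $u\in\mu$ has an arm length $\arm(u)$, a leg length $\leg(u)$, and a hook length $\hk(u)=\arm(u)+\leg(u)+1$.

Number the $n$ boxes of a shape row by row, giving box $p$ the number $\omega(p)$. An entry of $S\in\SYT^{+k}(\lambda)$ is \dfn{extra} if it is not the smallest in its box. The \dfn{label} of an entry in box $p$ is $n+\omega(p)$ if the entry is extra, and $\omega(p)$ otherwise. We call $i<n+k$ a \dfn{descent} if the label of $i$ is at least the label of $i+1$. The \dfn{comajor index} $\comaj(S)$ is the sum of $n+k-i$ over all descents $i$. For $k=0$ and $k=1$ this is exactly the statistic of~\cite{HLL}.

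Let $\RPP^{+k}_m(a\times b)$ be the set of fillings $\tau$ of the rectangle by non-empty subsets of $\{0,\ldots,m\}$, with $ab+k$ entries in all, that weakly increase along rows and columns. A half turn makes these into set-valued plane partitions. Let $|\tau|$ be the sum of all entries. We omit the superscript when $k=0$.

\begin{thm}\label{thm:rect}
Let $a,b\geq1$ and $k,m\geq0$. For a box $u=(i,j)$ put $c(u)=j-i$, and let
\[
\Theta_\mu=q^{N(\mu)+N(\mu')}\prod_{u\in\mu}\frac{[a+c(u)]_q\,[b+c(u)]_q}{[a+b+c(u)]_q\,[\hk(u)]_q^2}.
\]
Then, with $\mu$ running over the partitions of $k$ with at most $\min(a,b)$ parts,
\begin{align*}
\sum_{S\in\SYT^{+k}(a\times b)}q^{\comaj(S)}&=[ab+k]_q!\cdot\prod_{i=0}^{a-1}\frac{[i]_q!}{[b+i]_q!}\cdot\sum_\mu\Theta_\mu,\\
\sum_{\tau\in\RPP^{+k}_m(a\times b)}q^{|\tau|-k}&=\prod_{i=1}^a\prod_{j=1}^b\frac{[i+j+m-1]_q}{[i+j-1]_q}\cdot\sum_\mu\Theta_\mu\prod_{u\in\mu}[m-c(u)]_q.
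\end{align*}
\end{thm}

For $k=1$ the only term is $\Theta_{(1)}=[a]_q[b]_q/[a+b]_q$, and we recover the two main theorems of~\cite{HLL}.

\begin{example}\label{ex:22}
Take $a=b=k=2$. Table~\ref{tab:ex} shows four of the $32$ tableaux. Listing them all gives the generating function
\[
2q+2q^2+5q^3+5q^4+6q^5+4q^6+5q^7+2q^8+q^9=\frac{[6]_q!}{[2]_q^2[3]_q}\left(\frac{q[3]_q^2}{[4]_q[5]_q}+\frac{q}{[3]_q[4]_q}\right),
\]
as Theorem~\ref{thm:rect} predicts. The lowest coefficient is $2$ and the highest is $1$, so this is not a monomial times a ratio of products of $q$-numbers. Thus a single product does not suffice once $k=2$.
\end{example}

\begin{table}[ht]
\ytableausetup{boxsize=2.6em,centertableaux}
\begin{tabular}{c|c|c|c|c}
$S$ & \begin{ytableau}1&2\\3&4,5,6\end{ytableau} & \begin{ytableau}1&2,4\\3,5&6\end{ytableau} & \begin{ytableau}1&2,5\\3,4&6\end{ytableau} & \begin{ytableau}1,2,3&5\\4&6\end{ytableau}\\[2.4em]\hline
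labels & $123488$ & $123674$ & $123764$ & $155324$\\\hline
descents & $\{5\}$ & $\{5\}$ & $\{4,5\}$ & $\{2,3,4\}$\\\hline
$\comaj(S)$ & $1$ & $1$ & $3$ & $9$
\end{tabular}
\medskip
\caption{Some tableaux in $\SYT^{+2}(2\times2)$.}\label{tab:ex}
\end{table}

\subsection{Minuscule posets}
These definitions make sense for any finite poset $P$. The sets $\Lin^{+k}(P)$ of set-valued linear extensions and $\RPP_m^{+k}(P)$ of set-valued reverse $P$-partitions are defined in Section~\ref{sec:fillings}.

The connected \dfn{minuscule posets}~\cite{Proctor84} are listed in Table~\ref{tab:min}. Here $\delta_s$ is the shifted staircase $(s,s-1,\ldots,1)$. The propeller $D(s)$ consists of two incomparable elements with an $(s-1)$-element chain above them and another below them. To each poset we attach four integers $r,e,g,h$. The last is the Coxeter number, and always $h=g+1+e(r-1)$.

\begin{table}[ht]
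\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c|c|c}
$P$ & type & $r$ & $e$ & $g$ & $h$\\\hline
$a\times b$, $a\leq b$ & $A_{a+b-1}$ & $a$ & $1$ & $b$ & $a+b$\\
$\delta_s$, $s\geq3$ & $D_{s+1}$ & $\lceil s/2\rceil$ & $2$ & $2\lfloor s/2\rfloor+1$ & $2s$\\
$D(s)$, $s\geq3$ & $D_{s+1}$ & $2$ & $s-1$ & $s$ & $2s$\\
$\Lambda_{E_6}$ & $E_6$ & $2$ & $3$ & $8$ & $12$\\
$\Lambda_{E_7}$ & $E_7$ & $3$ & $4$ & $9$ & $18$
\end{tabular}
\medskip
\caption{The minuscule posets and their parameters.}\label{tab:min}
\end{table}

Our main result is the following.

\begin{thm}\label{thm:main}
Let $P$ be a minuscule poset with $n$ elements, and let $k,m\geq0$. For a box $u=(i,j)$ put $c(u)=j-1-e(i-1)$, and let
\[
\Theta_\mu=\prod_{u=(i,j)\in\mu}\frac{q^{j-1+e(i-1)}\,[er+c(u)]_q\,[g+c(u)]_q}{[h+c(u)]_q\,[\arm(u)+e\leg(u)+1]_q\,[\arm(u)+e\leg(u)+e]_q}.
\]
Then, with $\mu$ running over the partitions of $k$ with at most $r$ parts,
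\begin{align}
\sum_{S\in\Lin^{+k}(P)}q^{\comaj(S)}&=\frac{[n+k]_q!}{[n]_q!}\cdot\sum_{T\in\Lin(P)}q^{\comaj(T)}\cdot\sum_\mu\Theta_\mu,\label{eq:mainlin}\\
\sum_{\tau\in\RPP^{+k}_m(P)}q^{|\tau|-k}&=\sum_{\pi\in\RPP_m(P)}q^{|\pi|}\cdot\sum_\mu\Theta_\mu\prod_{u\in\mu}[m-c(u)]_q.\label{eq:mainrpp}
\end{align}
\end{thm}

By Proctor's theorem~\cite{Proctor84}, the sums over $T$ and $\pi$ are the products $[n]_q!/\prod_p[\rk(p)+1]_q$ and $\prod_p[\rk(p)+m+1]_q/[\rk(p)+1]_q$. Theorem~\ref{thm:rect} is therefore the first row of Table~\ref{tab:min}. For $k=1$ we have $\Theta_{(1)}=\sum_pq^{\rk(p)}/[h]_q$, which gives the minuscule formulas of~\cite[\S5]{HLL}.

\subsection{Why minuscule posets?}
Let $\J(P)$ be the set of order ideals of $P$. For $I\in\J(P)$, let $\T_p^+(I)$ be $1$ if $p\in\min(P\setminus I)$ and $0$ otherwise. Let $\T_p^-(I)$ be $1$ if $p\in\max(I)$ and $0$ otherwise. The \dfn{down-degree} is $\ddeg=\sum_p\T^-_p$. The proofs in~\cite{HLL} rest on a theorem of Defant, Hopkins, Poznanovi\'c, and Propp~\cite{DHPP}: if $P$ is minuscule, then
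\begin{equation}\label{eq:adm}
\ddeg=c+\sum_{p\in P}c_p\,(\T_p^+-q\T_p^-)\qquad\text{for some }c,c_p\in\Q(q).
\end{equation}
In~\cite[Remark 6.7]{HLL} it is asked which posets satisfy~\eqref{eq:adm}. A computer search reported there found no further shapes or shifted shapes with at most $20$ boxes. We settle the question for all posets.

\begin{thm}\label{thm:class}
A finite poset satisfies~\eqref{eq:adm} if and only if each of its connected components is minuscule.
\end{thm}

\subsection{Outline of proof}
The method of~\cite{HLL} computes one expectation, and so it sees only one extra entry. We work instead with the generating function for all $k$ at once.

In Section~\ref{sec:fillings} we write this generating function as a weighted sum over ordinary reverse $P$-partitions. In Section~\ref{sec:toggle} we rearrange the weights one element at a time. The order of the steps is taken from the description of RSK by toggles, due to Pak~\cite{Pak} (see also~\cite{Hopkins}) and extended to minuscule posets in~\cite{GPT} and to $d$-complete posets in~\cite{NVW}. A toggle does not preserve our weights when $q\neq1$, and we replace it by a summation identity.

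For a minuscule poset the new weights live on one diagonal. In Section~\ref{sec:min} we sum over the other entries using Weyl's formula. A transformation of Baker and Forrester~\cite{BF} then gives Theorem~\ref{thm:main}. Section~\ref{sec:class}, which is independent of the others, proves Theorem~\ref{thm:class}. Section~\ref{sec:final} contains remarks and open questions.

\section{Set-valued fillings of posets}\label{sec:fillings}

We follow the poset terminology of~\cite[Chapter 3]{EC1}. Let $P$ have $n$ elements, and fix an order-preserving bijection $\omega\colon P\to\{1,\ldots,n\}$. Put $(x;q)_s=\prod_{i=0}^{s-1}(1-xq^i)$.

A \dfn{set-valued reverse $P$-partition}~\cite{LP} assigns a finite non-empty set $\tau(p)\subset\N$ to each $p\in P$, with $\max\tau(p)\leq\min\tau(p')$ whenever $p<p'$. Let $\RPP^{+k}(P)$ be the set of those with $n+k$ entries in all, and $\RPP^{+k}_m(P)$ the subset with entries at most $m$. Let $\Lin^{+k}(P)$ be the subset whose entries are $1,\ldots,n+k$. Extra entries, labels, descents, and $\comaj$ are defined from $\omega$ as in the introduction.

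The first lemma adapts the standard argument from the theory of $P$-partitions.

\begin{lemma}\label{lem:std}
We have $\displaystyle\sum_{\tau\in\RPP^{+k}(P)}q^{|\tau|-k}=\frac{1}{(q;q)_{n+k}}\sum_{S\in\Lin^{+k}(P)}q^{\comaj(S)}$.
\end{lemma}

\begin{proof}
Given $\tau$, subtract $1$ from each extra entry and sort the entries by value, breaking ties by label. Two entries with the same label have different values, so this is a total order. It respects the order within each set $\tau(p)$, and it lists $\tau(p)$ before $\tau(p')$ when $p<p'$. Replacing each entry by its position therefore gives some $S\in\Lin^{+k}(P)$ with the same labels. The sorted values $0\leq y_1\leq\cdots\leq y_{n+k}$ increase strictly at the descents of $S$, and their sum is $|\tau|-k$.

Conversely, take $S$ and such a sequence $y$. Replace each entry $i$ by $y_i+1$ if it is extra, and by $y_i$ otherwise. If $i<j$ and $y_i=y_j$, then $i$ has a smaller label than $j$. Hence the new entries at each element are distinct, and they weakly increase along $P$. This inverts the construction. For fixed $S$, the sequences $y$ have generating function $q^{\comaj(S)}/(q;q)_{n+k}$.
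\end{proof}

We collect all values of $k$ in the polynomial
\[
F_m(x)=\sum_{k\geq0}(-x)^k\sum_{\tau\in\RPP_m^{+k}(P)}q^{|\tau|}.
\]
Define $\psi(y)\in\Q(q,x)$ for all $y\in\Z$ by $\psi(0)=1$ and $\psi(y+1)=(1-xq^y)\psi(y)$. For $\pi\in\RPP(P)$, let $L_\pi(p)$ be the largest value of $\pi$ on an element covered by $p$, or $0$ if $p$ is minimal.

\begin{lemma}\label{lem:weights}
We have $\displaystyle F_m(x)=\sum_{\pi\in\RPP_m(P)}q^{|\pi|}\prod_{p\in P}\frac{\psi(\pi(p))}{\psi(L_\pi(p))}$.
\end{lemma}

\begin{proof}
Group the $\tau$ according to $\pi(p)=\max\tau(p)$. The remaining entries of $\tau(p)$ form an arbitrary subset of $\{L_\pi(p),\ldots,\pi(p)-1\}$, independently for each $p$.
\end{proof}

\section{Toggling along a color}\label{sec:toggle}

\begin{definition}
A \dfn{heap} is a finite poset $P$ with a minimum $\hat0$, a rank function $\rk$, and a coloring $\kappa$ by the vertices of a tree, such that the following hold.
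\begin{itemize}
\item[(H1)] Elements with equal or adjacent colors are comparable, and the two elements of a cover relation have adjacent colors.
\item[(H2)] Between two consecutive elements of color $i$ there are exactly two elements with colors adjacent to $i$.
\item[(H3)] Below the least element of color $i$ there is at most one element with color adjacent to $i$.
\end{itemize}
\end{definition}

These are the connected heaps of dominant minuscule elements in simply laced types~\cite{Stembridge01}, or equivalently the duals of connected $d$-complete posets~\cite{Proctor99}. They include all shapes, all shifted shapes, and all minuscule posets.

For $v\leq p$ put $d(p,v)=\lfloor(\rk(p)-\rk(v))/2\rfloor$. Since a tree is bipartite, $\rk(p)-\rk(v)$ is even when the colors are equal and odd when they are adjacent. We write $u\sim v$ if $u$ and $v$ have adjacent colors.

\begin{thm}\label{thm:heap}
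Let $P$ be a heap, and let $v^*$ denote the greatest element of color $\kappa(v)$. Then for all $m\geq0$,
\[
F_m(x)=\sum_{\pi\in\RPP_m(P)}q^{|\pi|}\prod_{v\in P}\frac{(xq^{-d(v^*,v)};q)_{\pi(v)}}{\prod_{u>v^*,\;u\sim v}(xq^{-d(u,v)};q)_{\pi(v)}}.
\]
\end{thm}

The next identity takes the place of a toggle. At $q=1$ it is the substitution $y\mapsto L+M-y$.

\begin{lemma}\label{lem:toggle}
For integers $d$ and $L\leq M$,
\[
\sum_{y=L}^M\frac{q^y}{\psi(y-d+1)}=\frac{1}{\psi(L-d)\,\psi(M-d+1)}\sum_{y=L}^Mq^y\,\psi(y-d).
\]
\end{lemma}

\begin{proof}
We have $xq^y\psi(y)=\psi(y)-\psi(y+1)$ and $xq^y/\psi(y+1)=1/\psi(y+1)-1/\psi(y)$. So after multiplication by $xq^{-d}$, both sides telescope to $1/\psi(M-d+1)-1/\psi(L-d)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heap}]
For $v\leq p$ write $\pi_p(v)=\pi(v)-d(p,v)$. For $I\in\J(P)$ and $v\in I$, let $v^I$ be the greatest element of $I$ with color $\kappa(v)$. Put
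\[
W_I(\pi)=q^{|\pi|}\prod_{p\notin I}\frac{\psi(\pi(p))}{\psi(L_\pi(p))}\prod_{v\in I}\frac{\psi(\pi_{v^I}(v))}{\prod_{u\in I,\;u>v^I,\;u\sim v}\psi(\pi_u(v))}.
\]
We claim that adding an element to $I$ changes $\sum_{\pi\in\RPP_m(P)}W_I(\pi)$ only by a nonzero factor independent of $m$.

The claim implies the theorem. Indeed, $I=\varnothing$ gives $F_m(x)$ by Lemma~\ref{lem:weights}. Since $\psi(y-d)=\psi(-d)(xq^{-d};q)_y$, the choice $I=P$ gives the right side of the theorem, up to a factor independent of $m$. Both sides of the theorem equal $1$ at $m=0$.

To prove the claim, let $p\in\min(P\setminus I)$. Let $v_1<\cdots<v_s$ be the elements of $I$ with color $\kappa(p)$, where possibly $s=0$. Put $v_{s+1}=p$ and $d_j=d(p,v_j)$. For $j\leq s$, let $a_j,b_j$ be the two elements between $v_j$ and $v_{j+1}$ given by (H2). By (H1), every upper cover of $v_j$ and every lower cover of $v_{j+1}$ is one of these two. So there are two cases.
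\begin{enumerate}
\item They are comparable, say $a_j<b_j$. Then $a_j$ is the only upper cover of $v_j$, and $b_j$ is the only lower cover of $v_{j+1}$.
\item They are incomparable. Then both cover $v_j$ and both are covered by $v_{j+1}$.
\end{enumerate}
In both cases $d(p,a_j)=d_j-1$ and $d(p,b_j)=d_{j+1}$, and in case (2) these numbers are equal. Let $L_j=L_\pi(v_j)$, and let $M_j$ be the least value of $\pi$ on an upper cover of $v_j$. In both cases we get the equality of multisets
\begin{equation}\label{eq:pair}
\{M_j-d_j+1,\;L_{j+1}-d_{j+1}\}=\{\pi_p(a_j),\;\pi_p(b_j)\}.
\end{equation}
If $v_1\neq\hat0$, then by (H3) there is exactly one $a_0<v_1$ with $a_0\sim p$. It is the only lower cover of $v_1$, so $L_1-d_1=\pi_p(a_0)$. If $v_1=\hat0$, then $L_1-d_1=-d_1$ is a constant.

Now fix $\pi$ outside $\{v_1,\ldots,v_s\}$. The values $\pi(v_j)$ for $j\leq s$ then range independently over the intervals $[L_j,M_j]$. They do not occur in any $L_\pi(p')$ with $p'\notin I$. Indeed, an element $p'\notin I$ with $p'\sim p$ lies above $p$, so it does not cover $v_j$.

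The elements $u\in I$ with $u>v_s$ and $u\sim p$ are $a_s$ and $b_s$. Also $d(a_s,v_j)=d(v_s,v_j)$ and $d(b_s,v_j)=d_j-1$. Hence $\pi(v_j)$ enters $W_I(\pi)$ only through the factor
\[
\frac{q^{\pi(v_j)}\,\psi(\pi_{v_s}(v_j))}{\psi(\pi_{a_s}(v_j))\,\psi(\pi_{b_s}(v_j))}=\frac{q^{\pi(v_j)}}{\psi(\pi(v_j)-d_j+1)}.
\]
By Lemma~\ref{lem:toggle}, the sum over $\pi(v_j)$ is unchanged if we replace this factor by
\[
\frac{q^{\pi(v_j)}\,\psi(\pi_p(v_j))}{\psi(L_j-d_j)\,\psi(M_j-d_j+1)}.
\]
Do this for every $j\leq s$, and include the factor $\psi(\pi(p))/\psi(L_{s+1})$ belonging to $p$. Omit the powers of $q$, which have not changed. By~\eqref{eq:pair} and $d_{s+1}=0$, the product is
\[
\prod_{j=1}^{s+1}\psi(\pi_p(v_j))\Big/\prod_{v<p,\;v\sim p}\psi(\pi_p(v)),
\]
divided by the constant $\psi(-d_1)$ if $v_1=\hat0$. The numerator consists of the factors of $W_{I\cup\{p\}}$ belonging to $v_1,\ldots,v_{s+1}$. The denominator consists of its new factors with $u=p$. All other factors of $W_I$ and $W_{I\cup\{p\}}$ agree, and the claim follows.
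\end{proof}

\section{Minuscule posets and proof of the main result}\label{sec:min}

Let $P$ be minuscule, with its standard coloring by the nodes of the simply laced Dynkin diagram in Table~\ref{tab:min}. We use the following standard facts~\cite{Proctor84,Stembridge94,Stembridge01}. Both $P$ and its dual are heaps for this coloring. Let $i_0$ be the color of the maximum $\hat1$, and let $\varpi$ be the fundamental weight at $i_0$. The order filters $U$ of $P$ correspond to the weights of the minuscule representation via
\[
\wt(U)=\varpi-\sum_{p\in U}\alpha_{\kappa(p)}.
\]
The pairing $\langle\wt(U),\alpha_i\rangle$ is $1$ if color $i$ occurs in $\max(P\setminus U)$, is $-1$ if it occurs in $\min(U)$, and is $0$ otherwise.

There are $r$ elements $\hat1=p_1>\cdots>p_r$ of color $i_0$, and $\rk(p_j)=\rk(\hat1)-2e(j-1)$. In a rectangle they form the diagonal through the southeast corner. In $\delta_s$ they are every other box of the main diagonal. The \dfn{diagonal} of $\pi\in\RPP(P)$ is the partition $(\pi(p_1),\ldots,\pi(p_r))$. For $\ell(\lambda)\leq r$, let $K_\lambda=\sum q^{|\pi|}$, summed over all $\pi$ with diagonal $\lambda$.

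Put $t=q^e$ and
\[
(x)_\lambda=\prod_{j=1}^r(xt^{1-j};q)_{\lambda_j}=\prod_{u\in\lambda}(1-xq^{c(u)}).
\]
We abbreviate $(x)_\lambda(y)_\lambda\cdots$ to $(x,y,\ldots)_\lambda$.

\begin{prop}\label{prop:diag}
We have $F_m(x)=\sum_{\lambda\subseteq(m^r)}K_\lambda\,(x)_\lambda$.
\end{prop}

\begin{proof}
We apply Theorem~\ref{thm:heap}. Suppose $\kappa(v)\neq i_0$. By (H3) for the dual poset, there is exactly one $u>v^*$ with $u\sim v$, and it covers $v^*$. Then $d(u,v)=d(v^*,v)$, so the factor of $v$ is $1$. The factor of $p_j$ is $(xt^{1-j};q)_{\pi(p_j)}$.
\end{proof}

\subsection{Summing off the diagonal}
Put
\begin{gather*}
H_\lambda=\prod_{u\in\lambda}(1-q^{\arm(u)}t^{\leg(u)+1}),\qquad H'_\lambda=\prod_{u\in\lambda}(1-q^{\arm(u)+1}t^{\leg(u)}),\\
\Omega_\lambda=\frac{q^{|\lambda|}\,t^{2N(\lambda)}\,(t^r)_\lambda}{H_\lambda H'_\lambda}.
\end{gather*}
The next result is a combinatorial form of Schmid's decomposition~\cite{Schmid}, together with the $q$-analog of Upmeier's dimension formula~\cite{Upmeier} for its components. We include a proof because we need to match the components with diagonals.

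\begin{prop}\label{prop:K}
We have $K_\lambda=\Omega_\lambda\,(q^g)_\lambda$.
\end{prop}

\begin{proof}
Let $\mathfrak l$ be the semisimple Lie algebra obtained by deleting the node $i_0$. Let $U_j$ be the filter generated by $p_j$. Inspection of the posets shows that $\#U_j=j+ej(j-1)$, and that no color in $\max(P\setminus U_j)$ occurs in $U_j$. It also gives the following values for the restriction $\nu_\lambda$ of $\sum_j(\lambda_j-\lambda_{j+1})\wt(U_j)$ to $\mathfrak l$, where $\lambda_{r+1}=0$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
P&\mathfrak l&\nu_\lambda\\\hline
a\times b&\mathfrak{sl}_a\oplus\mathfrak{sl}_b&(\lambda,\lambda)\\
\delta_s&\mathfrak{sl}_{s+1}&(\lambda_1,\lambda_1,\ldots,\lambda_r,\lambda_r),\text{ followed by $0$ if $s$ is even}\\
D(s)&\mathfrak{so}_{2s}&(\lambda_1-\lambda_2,0,\ldots,0)\\
\Lambda_{E_6}&\mathfrak{so}_{10}&\frac12(\lambda_1+\lambda_2,\lambda_1-\lambda_2,\lambda_1-\lambda_2,\lambda_1-\lambda_2,\lambda_1-\lambda_2)\\
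\Lambda_{E_7}&\mathfrak e_6&(\lambda_1-\lambda_2)\varpi_6+(\lambda_2-\lambda_3)\varpi_1
\end{array}
\]

Fix $m\geq\lambda_1$. Identify $\pi\in\RPP_m(P)$ with the chain of filters $V_1\supseteq\cdots\supseteq V_m$, where $V_i=\{p:\pi(p)\geq i\}$. The paths with successive steps $\wt(V_1),\ldots,\wt(V_m)$ are the Lakshmibai--Seshadri paths of shape $m\varpi$, so they form the crystal of that highest weight~\cite{Littelmann} (see also~\cite{DEKM}). A lowering operator $f_i$ adds one element of color $i$ to one of the filters. We use Littelmann's branching rule~\cite{Littelmann}: each connected component under the operators with $i\neq i_0$ contains exactly one path that stays $\mathfrak l$-dominant, and it has the character of the irreducible $\mathfrak l$-module whose highest weight is the endpoint of that path. These operators preserve the diagonal, so the $\pi$ with diagonal $\lambda$ form a non-empty union of components.

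We claim that in an $\mathfrak l$-dominant path each $V_i$ is empty or equal to some $U_j$. Assume this for $V_1,\ldots,V_{i-1}$, and suppose $V_i$ has a minimal element of color $\gamma\neq i_0$. Then $\langle\wt(V_i),\alpha_\gamma\rangle=-1$, so some earlier filter $U_j\supseteq V_i$ has $\langle\wt(U_j),\alpha_\gamma\rangle=1$. Thus $\gamma$ occurs both in $U_j$ and in $\max(P\setminus U_j)$, which is impossible. So all minimal elements of $V_i$ have color $i_0$, and the claim follows.

Hence there is exactly one component with diagonal $\lambda$. Its dominant path uses $U_j$ exactly $\lambda_j-\lambda_{j+1}$ times. This path has size $|\lambda|+2eN(\lambda)$ and $\mathfrak l$-weight $\nu_\lambda$. The principal specialization of Weyl's character formula gives
\begin{equation}\label{eq:weyl}
K_\lambda=q^{|\lambda|}t^{2N(\lambda)}\prod_{\alpha}\frac{[\langle\nu_\lambda+\rho,\alpha\rangle]_q}{[\langle\rho,\alpha\rangle]_q},
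\end{equation}
where $\alpha$ runs over the positive roots of $\mathfrak l$ and $\rho$ is half their sum.

Let $Y$ be the multiset $\{1-e,\ldots,e-1\}$ with a second copy of $0$ added. The numbers $\langle\nu_\lambda+\rho,\alpha\rangle$ that depend on $\lambda$ are
\begin{equation}\label{eq:roots}
\begin{aligned}
&\lambda_i-\lambda_j+e(j-i)+y&&(1\leq i<j\leq r,\ y\in Y),\\
&\lambda_i+e(r-i)+y&&(1\leq i\leq r,\ 1\leq y\leq g-1-e(r-1)).
\end{aligned}
\end{equation}
In the first three rows of the table this is read off from the roots $\varepsilon_i\pm\varepsilon_j$. For $\mathfrak{so}_{10}$ we have $\rho=(4,3,2,1,0)$. The roots $\varepsilon_1-\varepsilon_j$ give $\lambda_2+\{1,2,3,4\}$, the roots $\varepsilon_1+\varepsilon_j$ give $\lambda_1+\{4,5,6,7\}$, and the remaining $\varepsilon_i+\varepsilon_j$ give $\lambda_1-\lambda_2+\{1,2,3,3,4,5\}$. For $\mathfrak e_6$, the roots involving $\alpha_1$ but not $\alpha_6$ have heights $1,2,3,4,4,5,6,7$, as do those involving $\alpha_6$ but not $\alpha_1$. The roots involving both have heights $5,6,7,8,8,9,10,11$. All of this agrees with~\eqref{eq:roots}.

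By~\eqref{eq:roots}, the product over $\alpha$ in~\eqref{eq:weyl} equals
\[
\frac{(q^g)_\lambda}{(qt^{r-1})_\lambda}\prod_{i<j}\frac{(qt^{j-i};q)_{\lambda_i-\lambda_j}}{(t^{j-i};q)_{\lambda_i-\lambda_j}}\cdot\frac{(t^{j-i+1};q)_{\lambda_i-\lambda_j}}{(qt^{j-i-1};q)_{\lambda_i-\lambda_j}}.
\]
On the other hand, grouping the boxes in each row by leg length gives the standard identities
\[
H_\lambda=(t^r)_\lambda\prod_{i<j}\frac{(t^{j-i};q)_{\lambda_i-\lambda_j}}{(t^{j-i+1};q)_{\lambda_i-\lambda_j}},\qquad
H'_\lambda=(qt^{r-1})_\lambda\prod_{i<j}\frac{(qt^{j-i-1};q)_{\lambda_i-\lambda_j}}{(qt^{j-i};q)_{\lambda_i-\lambda_j}}.
\]
So the product over $\alpha$ is $(t^r,q^g)_\lambda/(H_\lambda H'_\lambda)$, as required.
\end{proof}

\subsection{Expanding in powers of \texorpdfstring{$x$}{x}}
We need the Sears transformation for series of Macdonald polynomials. We state it with the parameters renamed and with the principal specialization of the Macdonald polynomials written out.

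\begin{thm}[{Baker and Forrester~\cite[\S5.1]{BF}}]\label{thm:sears}
Let $\Gamma=q^{1-m}t^{r-1}$. If $DEG=ABC\Gamma$, then as rational functions
\begin{multline*}
\sum_{\lambda\subseteq(m^r)}\Omega_\lambda\frac{(q^{-m},A,B,C)_\lambda}{(D,E,G)_\lambda}\\
=A^{rm}\frac{(E/A,G/A)_{(m^r)}}{(E,G)_{(m^r)}}\sum_{\lambda\subseteq(m^r)}\Omega_\lambda\frac{(q^{-m},A,D/B,D/C)_\lambda}{(D,A\Gamma/E,A\Gamma/G)_\lambda}.
\end{multline*}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Theorem~\ref{thm:sears} take $A=q^g$, $B=x$, and $E=q^{-m}$. Note that $(q^{-m})_\lambda\neq0$ for $\lambda\subseteq(m^r)$, and that $A\Gamma/E=q^h$. Let $C\to0$ with $D$ fixed, so that $G=AxC\Gamma/(DE)\to0$. Since $A\Gamma/G=DE/(xC)$, we have
\[
\frac{(D/C)_\lambda}{(A\Gamma/G)_\lambda}\longrightarrow(xq^m)^{|\lambda|}.
\]
Then set $D=0$. By Propositions~\ref{prop:diag} and~\ref{prop:K}, the left side becomes $F_m(x)$. The prefactor on the right no longer depends on $x$, so it equals $F_m(0)$. We obtain
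\[
F_m(x)=F_m(0)\sum_{\mu\subseteq(m^r)}K_\mu\,\frac{(q^{-m})_\mu}{(q^h)_\mu}\,(xq^m)^{|\mu|}.
\]
For each box $u$,
\[
xq^m\,\frac{1-q^{c(u)-m}}{1-q^{h+c(u)}}=-x\,q^{c(u)}\frac{[m-c(u)]_q}{[h+c(u)]_q}.
\]
Moreover, Proposition~\ref{prop:K} says that $K_\mu\prod_{u}q^{c(u)}/[h+c(u)]_q=q^{|\mu|}\Theta_\mu$. Comparing coefficients of $(-x)^k$ gives~\eqref{eq:mainrpp}. The condition $\mu_1\leq m$ may be dropped, since the box $(1,m+1)$ contributes $[0]_q=0$.

Finally, let $m\to\infty$ in~\eqref{eq:mainrpp}, as formal power series in $q$. Each $[m-c(u)]_q$ tends to $1/(1-q)$. Applying Lemma~\ref{lem:std} to both sides gives~\eqref{eq:mainlin}.
\end{proof}

\section{Posets satisfying the toggleability identity}\label{sec:class}

Call $P$ \dfn{admissible} if it satisfies~\eqref{eq:adm}. We will show that a connected admissible poset has the form $\J(Q)$ for a smaller admissible poset $Q$. We write $\up p$ and $\down p$ for the filter and the ideal generated by $p$.

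A poset is admissible if and only if its components are. In one direction we add the identities. In the other we restrict to the ideals contained in one component.

Admissibility is also preserved by duality. Indeed, \eqref{eq:adm} implies
\[
\sum_p\T_p^+=qc+\sum_p(1+qc_p)(\T_p^+-q\T_p^-).
\]
Duality exchanges $\T^+$ and $\T^-$, so it remains to replace $q$ by $q^{-1}$.

The functions $1$ and $\T_p^+$ are linearly independent, as one sees by evaluating at $P$ and at the ideals $P\setminus\up p$. Let $\A(P)$ be their span over $\Q$. Define a linear map $R$ on $\A(P)$ by $R1=1$ and $R\T_p^+=\T_p^-$.

\begin{lemma}\label{lem:seq}
The poset $P$ is admissible if and only if there are $a_k\in\Q$ and $w_k\colon P\to\Q$ for $k\geq0$, with $w_0=1$ and
\begin{equation}\label{eq:seq}
\sum_pw_k(p)\T_p^-=a_k+\sum_pw_{k+1}(p)\T_p^+\qquad(k\geq0).
\end{equation}
This holds if some subspace $V\subseteq\A(P)$ contains $1$ and $\ddeg$ and satisfies $RV\subseteq V$.
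\end{lemma}

\begin{proof}
Write~\eqref{eq:adm} as $\sum_p(1+qc_p)\T_p^-=c+\sum_pc_p\T_p^+$. None of $c,c_p$ has a pole at $q=0$, since otherwise the terms of lowest order would give a linear relation among $1$ and the $\T^+_p$. Expanding $c=\sum_ka_kq^k$ and $c_p=\sum_kw_{k+1}(p)q^k$ gives~\eqref{eq:seq}. Conversely, \eqref{eq:seq} gives a power series solution of~\eqref{eq:adm}. As~\eqref{eq:adm} is a linear system over $\Q(q)$, it then has a solution in $\Q(q)$.

Given $V$, put $f_0=\ddeg$. Recursively write $f_k=a_k+\sum_pw_{k+1}(p)\T_p^+$ and put $f_{k+1}=Rf_k-a_k\in V$. This produces~\eqref{eq:seq}.
\end{proof}

\begin{lemma}\label{lem:planar}
A connected admissible poset $P$ is a distributive lattice in which each element covers at most two others.
\end{lemma}

\begin{proof}
The case $k=0$ of~\eqref{eq:seq} reads $\ddeg=a_0+\sum_pw(p)\T_p^+$, where $w=w_1$. For incomparable $x,y$, let $Z=Z(x,y)$ be the set of their common lower covers and $Z'=Z'(x,y)$ the set of their common upper covers. Suppose $x,y\in\min(P\setminus I)$. Taking the alternating sum of our identity over $I$, $I\cup\{x\}$, $I\cup\{y\}$, $I\cup\{x,y\}$ gives
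\begin{equation}\label{eq:second}
\#(Z\cap\max(I))=\sum_{z\in Z'\cap\min(P\setminus(I\cup\{x,y\}))}w(z).
\end{equation}
We use this for two ideals. For $I_0=\{v:v<x\text{ or }v<y\}$, the left side is $\#Z$. For $I_1=P\setminus(\up x\cup\up y)$, the right side is $\sum_{z\in Z'}w(z)$.

\emph{Step 1: $P$ has a maximum and a minimum.} Suppose $P$ has several maximal elements. By connectedness, some element lies below two of them. Take $z$ maximal with this property. Each upper cover of $z$ lies weakly below just one maximal element, so two of them, $x$ and $y$, have no common upper bound. Then $Z\neq\varnothing$ and $Z'=\varnothing$, contradicting~\eqref{eq:second} for $I_0$. So there is a maximum, and by duality a minimum $\hat0$.

\emph{Step 2: each element has at most two upper and two lower covers.} Evaluating at $P$ and at $P\setminus\up p$ gives $a_0=1$ and $w(p)=\ddeg(P\setminus\up p)-1$. So $w(p)\geq0$ for $p\neq\hat0$. Using~\eqref{eq:second} for $I_0$ and then for $I_1$,
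\begin{equation}\label{eq:squeeze}
\#Z\leq\sum_{z\in Z'}w(z)=\#(Z\cap\max(I_1))\leq\#Z.
\end{equation}
Thus equality holds and $Z\subseteq\max(I_1)$. A third upper cover of an element of $Z$ would lie in $I_1$, so there is none. We also see that $Z\neq\varnothing$ implies $Z'\neq\varnothing$. The dual statements hold as well.

\emph{Step 3: $\#Z=\#Z'\leq1$.} Suppose $x$ has two lower covers. In passing from $\down x\setminus\{x\}$ to $\down x$, the down-degree drops by $1$. The sum $\sum_pw(p)\T_p^+$ loses $w(x)$ and gains only nonnegative terms. Hence $w(x)\geq1$.

Now suppose $Z(x,y)=\{z_1,z_2\}$. Then~\eqref{eq:squeeze} gives $\#Z(z_1,z_2)=w(x)+w(y)\geq2$. Repeating this argument descends forever, which is impossible. So $\#Z\leq1$, and dually $\#Z'\leq1$. By Step 2 the two numbers are equal.

\emph{Step 4: $P$ is a sublattice of $\Z^2$.} Any two upper covers of an element have a common upper cover, so $P$ is graded by the usual Jordan--H\"older induction. Suppose the elements of rank $s$ have been listed as $x_\ell,\ldots,x_u$, so that two of them share a lower cover exactly when they are consecutive. This is trivial for $s=0$.

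By Step 3, each consecutive pair $x_{i-1},x_i$ has a unique common upper cover $y_i$, and no other pair has one. By Step 2, any further element of rank $s+1$ covers only $x_\ell$ or only $x_u$. There is room for at most one such element at each end, or two in total if $\ell=u$. Call them $y_\ell$ and $y_{u+1}$ when they exist. Then $y_i$ covers exactly those of $x_{i-1},x_i$ that exist, and the induction continues.

Place the element $x_i$ of rank $s$ at $(i,s-i)$. This identifies $P$ with the set of lattice points weakly between two monotone lattice paths with common endpoints, and the cover relations with the unit steps. Such a region is a sublattice of $\Z^2$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:descend}
If $P=\J(Q)$ is admissible, then so is $Q$.
\end{lemma}

\begin{proof}
Take $a_k$ and $w_k$ as in~\eqref{eq:seq} for $P$. Each $w_k$ is a function on $\J(Q)$. In this proof, $\T_v^{\pm}$ for $v\in Q$, the map $R$, and $\ddeg_Q$ refer to the poset $Q$. Put $m_v=Q\setminus\up v$, which is an element of $P$.

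Let $p\in P$, and evaluate~\eqref{eq:seq} at the ideal $\{p'\in P:p'\subseteq p\}$. Its only maximal element is $p$. The minimal elements of its complement are the $\down v$ with $v\in\min(Q\setminus p)$. Hence
\[
w_k=a_k+\sum_{v\in Q}w_{k+1}(\down v)\T_v^+\in\A(Q).
\]
Evaluating this at $m_v$ shows that the coefficient of $\T_v^+$ equals $w_k(m_v)-a_k$.

Next evaluate~\eqref{eq:seq} at the ideal $\{p'\in P:p'\not\supseteq p\}$. Its maximal elements are the $m_v$ with $v\in\max(p)$, and its complement has minimum $p$. Hence
\[
w_{k+1}=\sum_{v\in Q}w_k(m_v)\T_v^--a_k=Rw_k+a_k(\ddeg_Q-2).
\]
Since $w_0=1$, we have $a_0=1$ and $w_1=\ddeg_Q-1$. So the span of the $w_k$ lies in $\A(Q)$, contains $1$ and $\ddeg_Q$, and is stable under $R$. Now apply Lemma~\ref{lem:seq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Minuscule posets are admissible by~\cite{DHPP}. For the converse we use induction on $\#P$, and we may assume $P$ is connected. By Lemmas~\ref{lem:planar} and~\ref{lem:descend}, we have $P=\J(Q)$ with $Q$ admissible and without a three-element antichain. Since $\#Q<\#P$, the components of $Q$ are minuscule.

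By Table~\ref{tab:min} and $\delta_3=D(3)$, the poset $Q$ is either a disjoint union of at most two chains, or one of $2\times b$, $D(s)$, $\delta_4$, $\Lambda_{E_6}$. Then $\J(Q)$ is, respectively, a rectangle, $\delta_{b+1}$, $D(s+1)$, $\Lambda_{E_6}$, or $\Lambda_{E_7}$~\cite{Proctor84}.
\end{proof}

\section{Final remarks}\label{sec:final}

\begin{remark}
At $q=1$ and $k=2$ the two terms of~\eqref{eq:mainlin} combine. Substituting each row of Table~\ref{tab:min} gives
\[
\#\Lin^{+2}(P)=\binom{n+2}{2}\Big(\frac nh\Big)^2\Big(1+\frac1{\dim\mathfrak g}\Big)\cdot\#\Lin(P),
\]
where $\mathfrak g$ is the simple Lie algebra of the type listed there. For example, $\#\Lin^{+2}(\delta_3)=58$. For rectangles this also follows from~\cite{ACT}.
\end{remark}

\begin{remark}
There is another route to the rectangular case. Adding $i-1$ to the entries in row $i$ turns $F_m(x)$ into a specialization of a row-refined Grothendieck polynomial. One can then use the Schur expansions of Lenart~\cite{Lenart} and Chan and Pflueger~\cite{CP2}, followed by the hook content formula. We do not know how to carry this over to the other minuscule posets. The parameters in Table~\ref{tab:min} and the symbols $(x)_\lambda$ are familiar from the work of Faraut and Kor\'anyi~\cite{FK} on bounded symmetric domains, which suggested the uniform shape of Theorem~\ref{thm:main}.
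\end{remark}

\begin{remark}
For $k\geq2$ our comajor index differs from that of Lazar and Linusson~\cite{LL}, who count every extra entry as a descent. The second tableau in Table~\ref{tab:ex} shows the difference. Our choice is the one for which Lemma~\ref{lem:std} holds, and we make no claim about theirs.
\end{remark}

\begin{remark}
Theorem~\ref{thm:class} characterizes the posets satisfying~\eqref{eq:adm}. We have not proved the stronger, purely enumerative converse. Suppose $P$ is connected and
\[
\sum_{\tau\in\RPP^{+1}_m(P)}q^{|\tau|-1}\Big/\Big([m]_q\sum_{\pi\in\RPP_m(P)}q^{|\pi|}\Big)
\]
is independent of $m\geq1$. Must $P$ be minuscule? Theorem~\ref{thm:heap} may help to decide this for heaps.
\end{remark}

\end{document}
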